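\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Soft autoequivalences of twisted Drinfeld centres\\ in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite group $G$, every $3$-cocycle $\alpha$ and every $g\ge1$ we describe the group $\Aut^g_{br}(\Z(G,\alpha))$ of braided autoequivalences of the twisted Drinfeld centre which act trivially on the state space of a surface of genus $g$. The case $\alpha=1$, $g=1$ is Davydov's description of soft autoequivalences. We also determine, up to an additive constant, the genus at which these groups must vanish. If $g\ge3$ and a prime $p$ divides the order of $\Aut^g_{br}(\Z(G,\alpha))$, then $p^{(g-2)(g-3)/2}$ divides $|G|$. Conversely, for all $p$ and $g$ there is an example with $|G|=p^{(g^2+7g+4)/2}$. Thus every genus greater than $\sqrt{2\log_2|G|}+3$ detects all braided autoequivalences, and only the constant $3$ can possibly be improved.
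\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines which symmetries of a holomorphic orbifold are invisible on a surface of a given genus, and how large the genus must be before all of them become visible.

A braided autoequivalence of a modular category $\C$ is called \emph{soft} if it fixes every isomorphism class of simple objects. Soft autoequivalences label the full conformal field theories whose modular invariant is charge conjugation. Davydov \cite{D1} described the group $\Aut^1_{br}(\Z(G))$ that they form when $\C$ is the Drinfeld centre of a finite group $G$. As noted in \cite{D2}, his theorem gives
\begin{equation}\label{dav}
\Aut^1_{br}(\Z(G))\simeq \Out_{2-cl}(G)\ltimes B(G).
\end{equation}
Here $B(G)$ is the Bogomolov multiplier, and $\Out_{2-cl}(G)$ consists of the outer automorphisms fixing all conjugacy classes of commuting pairs. Ng and Wang \cite{NW} have since given a Hopf algebraic account of the factor $B(G)$. Kobayashi and Barkeshli \cite{KB} studied these autoequivalences as symmetries of topological orders (see also \cite{KW}). They pointed out that a soft autoequivalence acts trivially on the torus but may act non-trivially in genus two or more.

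Formula \eqref{dav} is restricted in two ways. The category attached to a general holomorphic orbifold is a \emph{twisted} centre $\Z(G,\alpha)$ \cite{Ki}. Moreover, the soft autoequivalences are only the first term of a filtration
$$\Aut^1_{br}(\C)\supset\Aut^2_{br}(\C)\supset\Aut^3_{br}(\C)\supset\cdots,$$
whose $g$-th term is the kernel of the action in genus $g$. Theorem \ref{main} describes $\Aut^g_{br}(\Z(G,\alpha))$ for all $G$, $\alpha$ and $g$. Already for $g=1$ the answer differs from \eqref{dav}. It can be non-trivial for abelian $G$. The automorphism of $G$ underlying a soft autoequivalence need not be doubly class-preserving. A doubly class-preserving automorphism fixing $\alpha$ need not underlie any soft autoequivalence.

The main work goes into finding the length of the filtration. Let $g(p,n)$ be the largest $g$ such that $p$ divides $|\Aut^g_{br}(\Z(G,\alpha))|$ for some $\alpha$ and some $G$ with Sylow $p$-subgroups of order $p^n$. Theorems \ref{bound} and \ref{sharp} show that
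\begin{equation}\label{threshold}
\sqrt{2n}-\tfrac92\ <\ g(p,n)\ \le\ \sqrt{2n}+3
\end{equation}
for every prime $p$ and every $n\ge6$. No assumption is made on $G$ or on $\alpha$.

Theorem \ref{main} combines results of Marshall and Nikshych \cite{MN}, which extend those of \cite{NR} used in \cite{D1}, with an equivariant form of the description of state spaces in \cite{DW,FQ}. For the upper bound in \eqref{threshold} we regard a Frobenius type count of products of commutators as a polynomial with many known zeros. This idea comes from Gallagher's bounds on commutator length \cite{Ga}. To apply it we need a reduction to a Sylow subgroup, which depends on the classification of finite simple groups through the results quoted in section \ref{sylow}. The lower bound refines the constructions of almost inner automorphisms in \cite{Ne,Sz}. The version of those constructions recalled in \cite{D1} would give groups of order $p^{4g^2+O(g)}$, where we obtain $p^{g^2/2+O(g)}$.

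The filtration is defined in section \ref{filt}. Sections \ref{graded} and \ref{centres} lead to its description, and sections \ref{sylow} and \ref{genus} to the bound on its length. Section \ref{exa} contains the examples, including the extremal ones. Consequences for modular categories and orbifolds are collected in section \ref{app}.

The ground field $k$ is algebraically closed of characteristic zero, and $G$ is always a finite group. Cochains are normalised and take values in $k^*$. Homology has integer coefficients unless others are shown. We write $[x,y]=xyx^{-1}y^{-1}$ and $c_a(x)={}^ax=axa^{-1}$. The largest normal $p$-subgroup of a finite group $\Gamma$ is $O_p(\Gamma)$.

\section{Twisted Drinfeld centres and their autoequivalences}

\subsection{Soft autoequivalences in higher genus}\label{filt}

Let $\C$ be a fusion category with unit object $I$. Put
$$L=\bigoplus_{X\in\mathrm{Irr}(\C)}X\ot X^*,\qquad V_g(\C)=\C(I,L^{\ot g}).$$
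For modular $\C$ this is the state space of a closed surface of genus $g$ \cite{Tu}.

Let $F$ be a tensor autoequivalence of $\C$, and let $X,X'$ be simple with $F(X)\simeq X'$. The resulting isomorphism
$$F(X\ot X^*)\simeq F(X)\ot F(X)^*\simeq X'\ot X'^*$$
does not depend on the choice of $F(X)\simeq X'$. So there is a canonical isomorphism $F(L^{\ot g})\to L^{\ot g}$, compatible with composition and with tensor isomorphisms of functors. Composing it with $F(v)$, for $v\in V_g(\C)$, gives an action on $V_g(\C)$ of the group $\Aut_\ot(\C)$ of isomorphism classes of tensor autoequivalences.

For braided $\C$ and $g\ge1$ define
$$\Aut^g_{br}(\C)=\ker\big(\Aut_{br}(\C)\to GL(V_g(\C))\big).$$
The coevaluation maps form a basis of $V_1(\C)$, and $F$ permutes them as it permutes the simple objects. Hence $\Aut^1_{br}(\C)$ is the group of soft braided autoequivalences of \cite{D1}. The inclusion $I\to L$ gives equivariant embeddings $V_g(\C)\to V_{g+1}(\C)$, so $\Aut^{g+1}_{br}(\C)\subset\Aut^g_{br}(\C)$.

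\subsection{Tensor autoequivalences of twisted graded vector spaces}\label{graded}

Let $\V=\V(G,\alpha)$ be the category of $G$-graded vector spaces with associativity constraint $\alpha\in Z^3(G,k^*)$. Its simple objects are $I(x)$, $x\in G$.

A tensor autoequivalence of $\V$ is given by a pair $T=(\phi,\gamma)$, where $\phi\in\Aut(G)$ and $\gamma$ is a $2$-cochain with
$$d\gamma=\phi^*\alpha/\alpha .$$
It sends $I(x)$ to $I(\phi(x))$, and its tensor structure $T(I(x)\ot I(y))\to T(I(x))\ot T(I(y))$ is the scalar $\gamma(x,y)$. Pairs multiply by the rule $(\phi,\gamma)(\phi',\gamma')=(\phi\phi',\phi'^*\gamma\cdot\gamma')$. The finite group $\Aut_\ot(\V)$ consists of these pairs, with $\gamma$ taken modulo coboundaries.

Conjugation by $I(a)$ is the pair $T_a=(c_a,\gamma_a)$, where
\begin{equation}\label{gammaa}
\gamma_a(x,y)=\frac{\alpha({}^ax,a,y)}{\alpha(a,x,y)\,\alpha({}^ax,{}^ay,a)}.
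\end{equation}
The map $a\mapsto T_a$ is a homomorphism $G\to\Aut_\ot(\V)$ with central kernel, and $TT_aT^{-1}=T_{\phi(a)}$. We denote its image by $\Inn(\V)$.

For a finite group $K$ and $g\ge0$ let
$$\Sigma_g(K)=\{\rho=(x_1,y_1,\dots,x_g,y_g)\in K^{2g}\mid [x_1,y_1]\cdots[x_g,y_g]=1\}.$$
Let $\beta\in Z^2(K,k^*)$. In the twisted group algebra, with $\hat x\hat y=\beta(x,y)\widehat{xy}$, the element
$$\beta[\rho]=[\hat x_1,\hat y_1]\cdots[\hat x_g,\hat y_g]$$
is a scalar. It is multiplicative in $\beta$ and equals $1$ for coboundaries. In particular it is a root of unity of order dividing $|K|$. For $g=1$ it is $\beta(x_1,y_1)/\beta(y_1,x_1)$.

We need the projective version of a classical formula of Frobenius.

\begin{lem}\label{frob}
Let $d$ run over the degrees of the irreducible $\beta$-projective representations of $K$, listed with multiplicity. Then $\sum_d d^2=|K|$, each $d$ divides $|K|$, and
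$$\sum_{\rho\in\Sigma_g(K)}\beta[\rho]=\sum_d\frac{d^2}{|K|}\left(\frac{|K|}{d}\right)^{2g}.$$
\end{lem}
\begin{proof}
The first two assertions are standard. The left side is the coefficient of $\hat 1$ in $\kappa^g$, where $\kappa=\sum_{x,y}[\hat x,\hat y]$. This coefficient is $|K|^{-1}$ times the trace of $\kappa^g$ in the regular representation. By Schur orthogonality, $\kappa$ acts in an irreducible representation with character $\chi$ and degree $d$ as
$$\frac{|K|}d\sum_y\chi(\hat y)\hat y^{-1}=\frac{|K|^2}{d^2}.\qedhere$$
\end{proof}

Put $C_{x,y}=I(x)\ot I(y)\ot I(x)^*\ot I(y)^*$ and $C=\bigoplus_{x,y\in G}C_{x,y}$. Then
$$W_g=\V(I,C^{\ot g})=\bigoplus_{\rho\in\Sigma_g(G)}\ell_\rho,\qquad \ell_\rho=\V(I,C_{x_1,y_1}\ot\cdots\ot C_{x_g,y_g}),$$
and each $\ell_\rho$ is a line. As in section \ref{filt}, a pair $T=(\phi,\gamma)$ gives canonical isomorphisms $T(C_{x,y})\simeq C_{\phi(x),\phi(y)}$. Thus $\Aut_\ot(\V)$ acts on $W_g$, and $T\ell_\rho=\ell_{\phi(\rho)}$.

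\begin{lem}\label{scalar}
Let $T=(\phi,\gamma)$ and $T'=(\phi',\gamma')$ satisfy $\phi(\rho)=\phi'(\rho)$. Then $\gamma/\gamma'$ is a cocycle on the subgroup generated by $\rho$, and $T=(\gamma/\gamma')[\rho]\cdot T'$ on $\ell_\rho$. In particular, if $\phi(\rho)=\rho$, then $T$ acts on $\ell_\rho$ by $\gamma[\rho]$.
\end{lem}
\begin{proof}
On this subgroup $\phi=\phi'$. So $\beta=\gamma/\gamma'$ is a cocycle there, and the two functors differ only in their tensor structures. Splitting the image of the $4g$-fold tensor product into its factors contributes the ratio $\prod_i\hat x_i\hat y_i\widehat{x_i^{-1}}\widehat{y_i^{-1}}$. The identification of the image of $I(x)^*$ with the dual of the image of $I(x)$ contributes $\beta(x,x^{-1})^{-1}$. Since $\beta(x,x^{-1})^{-1}\widehat{x^{-1}}=\hat x^{-1}$, the total is $\beta[\rho]$.
\end{proof}

\subsection{Soft braided autoequivalences of twisted Drinfeld centres}\label{centres}

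Let $\Z=\Z(G,\alpha)$ be the monoidal centre of $\V$. Its objects concentrated in the trivial degree form a copy of $\Rep(G)$. Each $T\in\Aut_\ot(\V)$ induces $\tilde T\in\Aut_{br}(\Z)$.

\begin{prop}[{\cite[Proposition 3.1 and Theorem 3.3]{MN}}]\label{mn}
The homomorphism $T\mapsto\tilde T$ has kernel $\Inn(\V)$. Its image is the stabiliser of the isomorphism class of the function algebra $k(G)\in\Rep(G)\subset\Z$.
\end{prop}

Every soft braided autoequivalence lies in this image. Indeed it preserves $\Rep(G)$, and $k(G)$ is, up to isomorphism, the only connected separable commutative algebra of dimension $|G|$ in $\Rep(G)$.

\begin{lem}\label{state}
There is an isomorphism $V_g(\Z)\simeq W_g^{\Inn(\V)}$ which carries the action of $\tilde T$ to the action of $T$, for every $T\in\Aut_\ot(\V)$.
\end{lem}
\begin{proof}
Let $U:\Z\to\V$ be the forgetful functor and $U^r$ its right adjoint, so that $UU^r(Y)=\bigoplus_x I(x)\ot Y\ot I(x)^*$. We recall the identification of $U(L)$ (compare \cite{BV}). With $X$ running over $\mathrm{Irr}(\Z)$,
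$$U(L)=\bigoplus_X UX\ot (UX)^*\simeq\bigoplus_{X,y}UX\ot\V(UX,I(y))\ot I(y)^*\simeq\bigoplus_y UU^r(I(y))\ot I(y)^*=C.$$
Only isotypic decomposition, duality and adjunction are used here. So the isomorphism is compatible with tensor autoequivalences of $\V$, and $U$ embeds $V_g(\Z)$ equivariantly in $W_g$.

The half-braidings with $I(a)$ form a tensor isomorphism $\tilde T_a\simeq\mathrm{Id}_\Z$. The canonical map $\tilde T_a(L^{\ot g})\to L^{\ot g}$ is therefore the one given by the half-braiding. Hence $v:I\to U(L^{\ot g})$ is fixed by $T_a$ exactly when it commutes with the half-braiding with $I(a)$. This holds for all $a$ exactly when $v$ is a morphism in $\Z$.
\end{proof}

Call $\rho\in\Sigma_g(G)$ \emph{regular} if $\gamma_a[\rho]=1$ for every $a\in G$ commuting with all entries of $\rho$.

\begin{thm}\label{main}
Let $g\ge1$. The group $\Aut^g_{br}(\Z(G,\alpha))$ is isomorphic to the quotient by $\Inn(\V)$ of the group of pairs $(\phi,\gamma)\in\Aut_\ot(\V)$ with the following property: for every regular $\rho\in\Sigma_g(G)$ there is $a\in G$ such that
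\begin{equation}\label{cond}
\phi(\rho)=a\rho a^{-1}\qquad\text{and}\qquad(\gamma/\gamma_a)[\rho]=1.
\end{equation}
The scalar $(\gamma/\gamma_a)[\rho]$ is the same for all $a$ satisfying the first equation.
\end{thm}
\begin{proof}
Elements of $\Aut^g_{br}(\Z)$ are soft. By Proposition \ref{mn} and Lemma \ref{state} it suffices to find the pairs acting trivially on $W_g^{\Inn(\V)}$.

Choose $0\ne w_\rho\in\ell_\rho$ and put $v_\rho=\sum_{b\in G}T_bw_\rho$. By Lemma \ref{scalar}, $v_\rho\neq0$ exactly when $\rho$ is regular. So the $v_\rho$, for representatives $\rho$ of the conjugacy classes of regular tuples, form a basis of the invariants.

A pair $T=(\phi,\gamma)$ commutes with $\sum_bT_b$. It therefore sends $v_\rho$ to a non-zero multiple of $v_{\phi(\rho)}$, and can fix $v_\rho$ only if $\phi(\rho)=a\rho a^{-1}$ for some $a$. In that case Lemma \ref{scalar} gives $Tw_\rho=(\gamma/\gamma_a)[\rho]\,T_aw_\rho$, and so $Tv_\rho=(\gamma/\gamma_a)[\rho]\,v_\rho$.
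\end{proof}

Tuples of the form $(x,1,\dots,1)$ are always regular. Hence an automorphism $\phi$ occurring in the theorem preserves conjugacy classes. In particular it fixes the centre of $G$ pointwise.

Let $\Out^g(G,\alpha)\subset\Out(G)$ be the subgroup fixing the cohomology class of $\alpha$ and every conjugacy class of regular tuples in $\Sigma_g(G)$. Let $ev_g$ be the homomorphism $\beta\mapsto(\rho\mapsto\beta[\rho])$ from $H^2(G,k^*)$ to the group of $k^*$-valued functions on these classes. Put
$$B_g(G,\alpha)=\ker(ev_g)/\{[\gamma_z]\mid z\in Z(G)\}.$$

\begin{cor}\label{seq}
There is an exact sequence
$$1\to B_g(G,\alpha)\to\Aut^g_{br}(\Z(G,\alpha))\to\Out^g(G,\alpha)\to\coker(ev_g).$$
For $\alpha=1$ it becomes $\Aut^g_{br}(\Z(G))\simeq\Out^g(G,1)\ltimes B_g(G,1)$, which for $g=1$ is \eqref{dav}.
\end{cor}
\begin{proof}
A pair lying over $\Out^g(G,\alpha)$ acts diagonally in the basis $v_\rho$. Multiplying $\gamma$ by a cocycle $\beta$ multiplies the eigenvalues by $ev_g(\beta)$. This defines the last map, and exactness follows from Theorem \ref{main}. If $\alpha=1$, then $\gamma_a=1$ and all tuples are regular. The two equations in \eqref{cond} are then separate conditions on $\phi$ and on $\gamma$.
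\end{proof}

\subsection{Passing to a Sylow subgroup}\label{sylow}

The conditions \eqref{cond} do not descend to a Sylow subgroup $S$. The element $a$ may lie outside $S$, and a tuple which is regular in $S$ need not be regular in $G$. We overcome both difficulties by reserving three handles of the surface for the elements supplied by the next lemma.

Its proof uses the following published results.
\begin{enumerate}
\item[(A)] A finite group acting faithfully on a finite vector space of coprime order has a pair of vectors with trivial common stabiliser \cite{HP}.
\item[(B)] Let $H$ be a finite group with a unique minimal normal subgroup $N$, which is non-abelian. Let $v_1,v_2,v_3$ generate $H$ modulo $N$. Then at least half of the triples in $Nv_1\times Nv_2\times Nv_3$ generate $H$.
\item[(C)] A finite simple group $D$ is generated by two elements, so that $|\Aut(D)|\le|D|^2$.
\end{enumerate}
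Statement (B) combines three theorems. The group $H$ is generated by three elements \cite{LM}. The probability that a triple generates $H$, given that it generates $H/N$, is then at least $1/2$ \cite{DL}. Finally, the number of generating triples over a given generating triple of $H/N$ does not depend on the latter \cite{Gas}.

\begin{lem}\label{three}
Let $\Gamma$ be a finite group and $\Gamma_0$ a normal subgroup of $p$-power index. There are $u_1,u_2,u_3\in\Gamma_0$ such that every $p$-element of $\Gamma$ commuting with all of them lies in $O_p(\Gamma)$.
\end{lem}
\begin{proof}
We use induction on $|\Gamma|$. Passing to $\Gamma/O_p(\Gamma)$, we may assume that $O_p(\Gamma)=1$ and $\Gamma\ne1$. Let $N$ be a minimal normal subgroup. It is not a $p$-group, so $N\subset\Gamma_0$.

Define $R$ by $R/N=O_p(\Gamma/N)$. The group $C_R(N)$ is a central extension of a $p$-group by $Z(N)$, so it is nilpotent. It is also normal in $\Gamma$, so its Sylow $p$-subgroup is trivial. Thus $C_R(N)=Z(N)$.

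Apply the induction hypothesis to $\Gamma/N$, and lift the three elements to $v_1,v_2,v_3\in\Gamma_0$. For any $u=(u_1,u_2,u_3)$ with $u_i\in Nv_i$, all $p$-elements centralising $u$ lie in
$$R_1=\{a\in R\mid [a,v_i]\in N\text{ for }i=1,2,3\}.$$
It remains to choose $u$ so that $C_{R_1}(u)$ has order prime to $p$.

\smallskip
\emph{Case 1: $N$ is abelian.} Its order is prime to $p$, and $R_1=N\rtimes Q$ for a $p$-group $Q$ acting faithfully on $N$. The group $Q$ has a fixed point in each coset $Nv_i$, so we may assume that it centralises the $v_i$.

Write $N$ additively. The $N$-conjugacy classes of triples $u$ correspond, $Q$-equivariantly, to the elements of the cokernel of the $Q$-module map
$$N\to N^3,\qquad n\mapsto(n-{}^{v_i}n)_{i=1,2,3}.$$
By Maschke's theorem this cokernel contains a copy of $N^2$. By (A) it has an element with trivial stabiliser in $Q$. For $u$ in the corresponding class, $C_{R_1}(u)\subset N$.

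\smallskip
\emph{Case 2: $N$ is a power of a non-abelian simple group $D$.} Group the simple factors into orbits of $\langle v_1,v_2,v_3\rangle$, and write $N=N_1\times\dots\times N_r$ accordingly. Let $H_j\subset\Aut(N_j)$ be the group induced by $N\langle v_1,v_2,v_3\rangle$. Its unique minimal normal subgroup is $N_j$. Call a triple in $N_jv_1\times N_jv_2\times N_jv_3\subset H_j^3$ a \emph{$j$-lift}. Choosing $u$ amounts to choosing a $j$-lift independently for each $j$.

Call two $j$-lifts equivalent if they are conjugate under $\Aut(N_j)$. Let $N_j\simeq D^m$. An automorphism taking one $j$-lift to another induces a permutation of the $m$ factors which commutes with a transitive group. There are at most $m$ such permutations, so by (C) there are at most $m|D|^{2m}$ such automorphisms. By (B) the $j$-lifts generating $H_j$ therefore fall into at least
$$\frac{|D|^{3m}}{2m|D|^{2m}}\ge3$$
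equivalence classes.

The group $R_1$ permutes the indices $j$ through a $p$-group. An element taking $j$ to $j'$ takes $j$-lifts to $j'$-lifts, and the induced bijection of equivalence classes does not depend on the element. So we can select three classes of generating $j$-lifts for every $j$, and label them by three colours, in an $R_1$-invariant way.

A $p$-group of permutations always admits a $3$-colouring which is preserved only by the identity. Working orbit by orbit, it is enough to check this for a Sylow $p$-subgroup of $S_{p^l}$. For this iterated wreath product, the number $a_l$ of orbits of such colourings satisfies $a_0=3$ and $a_{l+1}=(a_l^p-a_l)/p\ge3$.

Colour the indices in this way, and choose for each $j$ a generating $j$-lift of the colour of $j$. An element of $C_{R_1}(u)$ preserves the colouring, so it normalises every $N_j$. The automorphism it induces on $N_j$ centralises $H_j$, and is therefore trivial. Hence $C_{R_1}(u)\subset C_R(N)=1$.
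\end{proof}

We also need to recognise inner autoequivalences from their restriction to $S$. If $z$ centralises a subgroup $K\subset G$ and $\xi\in H_j(K)$, let $z\times\xi\in H_{j+1}(G)$ be the Pontryagin product. It is defined by the homomorphism $\bZ\times K\to G$, $(n,x)\mapsto z^nx$. Comparing \eqref{gammaa} with the shuffle formula for this product gives
\begin{equation}\label{slant}
\gamma_z(\xi)=\alpha(z\times\xi)^{-1},\qquad\xi\in H_2(K).
\end{equation}

\begin{lem}\label{norm}
Let $S\subset G$ be a subgroup of index $n$. Let $z\in Z(S)$ be an element all of whose $G$-conjugates lie in $S$. If $\beta\in H^2(G,k^*)$ restricts to the class of $\gamma_z$ on $S$, then $\beta^n=[\gamma_w]$ for some $w\in Z(G)$.
\end{lem}
\begin{proof}
For $i=tS\in G/S$ put $z_i={}^tz$ and $S_i={}^tS$. Every $z_j$ lies in every $S_i$, so the $z_i$ commute. Their product $w$ is central in $G$. Conjugation acts trivially on $H_*(G)$, so \eqref{slant} shows that $\beta$ and $\gamma_{z_i}$ agree on $H_2(S_i)$. For $c\in S_i\cap S_j$ it follows that
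\begin{equation}\label{tori}
\alpha(z_i\times z_j\times c)=\beta(z_j\times c)^{-1}=\alpha(z_j\times z_j\times c)=1.
\end{equation}

Let $M=\bZ[G/S]$, with basis $e_i$, and let $E=M\rtimes G$. Pull $\alpha$ back along the homomorphism $E\to G$ which is the identity on $G$ and sends $e_i$ to $z_i$. The Lyndon--Hochschild--Serre spectral sequence gives a filtration $\Phi_0\subset\Phi_1\subset\Phi_2\subset H_3(E)$. Here $\Phi_0$ is a quotient of $H_0(G,\Lambda^3M)$, the group $\Phi_1/\Phi_0$ is a quotient of $H_1(G,\Lambda^2M)$, and $\Phi_2/\Phi_1$ is a subquotient of $H_2(G,M)$.

We claim that $\alpha$ is trivial on $\Phi_1$. The group $\Phi_0$ is generated by the classes $e_i\times e_j\times e_l$. The module $\Lambda^2M$ is a sum of modules induced from the stabilisers $G_{\{i,j\}}$ of unordered pairs, acting on $\bZ\, e_i\wedge e_j$. The map
$$H_1(S_i\cap S_j)\to H_1(G_{\{i,j\}},\bZ\, e_i\wedge e_j)$$
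is onto. Indeed, either the two groups coincide, or the cokernel is $H_1$ of $\bZ/2$ with coefficients in the sign module, which is zero. By Shapiro's lemma $\Phi_1/\Phi_0$ is generated by the classes $e_i\times e_j\times c$ with $c\in S_i\cap S_j$. The claim now follows from \eqref{tori}.

Let $\xi\in H_2(G)$ and let $\xi'\in H_2(S)$ be its transfer. Put $\sigma=\sum_ie_i$, and let $e$ be the basis vector of the coset $S$. By naturality of the spectral sequence, $\sigma\times\xi$ and $e\times\xi'$ lie in $\Phi_2$. Modulo $\Phi_1$ they are represented by the images of $\xi$ and $\xi'$ in $H_2(G,M)$ under the coefficient maps $1\mapsto\sigma$ and $1\mapsto e$. These images coincide, by the definition of the transfer. Hence $\alpha(w\times\xi)=\alpha(z\times\xi')$, and so
$$\gamma_w(\xi)=\gamma_z(\xi')=\beta(\xi')=\beta(\xi)^n.$$
This proves the lemma, because $H^2(G,k^*)=\Hom(H_2(G),k^*)$.
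\end{proof}

\begin{prop}\label{detect}
Let $F\in\Aut^1_{br}(\Z(G,\alpha))$ have prime order $p$, and let $\Gamma\subset\Aut_\ot(\V)$ be the preimage of $\langle F\rangle$. Let $S$ be a Sylow $p$-subgroup of $G$. Suppose that $T=(\phi,\gamma)\in O_p(\Gamma)$, that $\phi$ is the identity on $S$, and that $\gamma|_S$ is a coboundary. Then $T\in\Inn(\V)$.
\end{prop}
\begin{proof}
Put $N=O_p(G)$ and $\delta(x)=\phi(x)x^{-1}$. The subgroup $\{a\in G\mid T_a\in O_p(\Gamma)\}$ is normal in $G$, and is a $p$-group modulo a central subgroup of $G$. It is therefore contained in $NZ(G)$. It contains $\delta(x)$, because $T_{\delta(x)}=[T,T_x]$.

The automorphism $\phi$ fixes both $N\subset S$ and $Z(G)$ pointwise. Hence $\phi^j(x)=\delta(x)^jx$. As $\phi$ has $p$-power order, $\delta(x)$ is a $p$-element of $NZ(G)$, that is, $\delta(x)\in N$. Since $\phi$ fixes $N$ pointwise, $x$ and $\phi(x)$ act on $N$ in the same way. Thus $\delta(x)\in Z(N)$.

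So $\delta$ is a $1$-cocycle with values in the $p$-group $Z(N)$, and it vanishes on $S$. Restriction to $S$ is injective on $H^1(G,Z(N))$. Hence $\phi=c_z^{-1}$ for some $z\in Z(N)$, which must centralise $S$.

Now $T_zT=(1,\beta)$, where $\beta|_S$ is cohomologous to $\gamma_z|_S$. By Lemma \ref{norm}, $(T_zT)^n\in\Inn(\V)$ for $n=|G:S|$. The group $\Gamma/\Inn(\V)$ has order $p$, and $p\nmid n$. Therefore $T\in\Inn(\V)$.
\end{proof}

\subsection{The length of the filtration}\label{genus}

\begin{thm}\label{bound}
Let $g\ge3$, and let $p$ be a prime dividing $|\Aut^g_{br}(\Z(G,\alpha))|$. Then
$$p^{(g-2)(g-3)/2}\ \text{ divides }\ |G|.$$
If moreover $G$ is a $p$-group, then $p^{g(g+1)/2}$ divides $|G|$.
\end{thm}
\begin{proof}
Choose $F\in\Aut^g_{br}(\Z)$ of order $p$, and let $\Gamma\subset\Aut_\ot(\V)$ be the preimage of $\langle F\rangle$. Let $\lambda:\Gamma\to k^*$ be a character with kernel $\Inn(\V)$. By Lemma \ref{state}, $\Gamma$ acts trivially on $W_g^{\Inn(\V)}$. So $\lambda$ does not occur in $W_g$. By Frobenius reciprocity this means that
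\begin{equation}\label{absent}
\text{there is no $\rho\in\Sigma_g(G)$ whose stabiliser in $\Gamma$ acts on $\ell_\rho$ by $\lambda$.}
\end{equation}

\emph{Step 1: reduction to $p$-groups.} Apply Lemma \ref{three} with $\Gamma_0=\Inn(\V)$, and write the resulting elements as $T_{u_1},T_{u_2},T_{u_3}$ with $u_i\in G$. Put
$$\Delta=\{(\phi,\gamma)\in\Gamma\mid\phi(u_i)=u_i\text{ for }i=1,2,3\},\qquad P=\Delta\cap O_p(\Gamma).$$
The group $\Delta$ centralises the $T_{u_i}$, so $P$ contains all $p$-elements of $\Delta$. Being a $p$-group, $P$ preserves some Sylow $p$-subgroup $S$ of $G$. It therefore acts on
$$W_h(S)=\bigoplus_{\rho\in\Sigma_h(S)}\ell_\rho .$$

Put $r=g-3$. We claim that $\lambda|_P$ does not occur in $W_h(S)$ for $0\le h\le r$. Otherwise there is $\rho\in\Sigma_h(S)$ such that $\gamma[\rho]=\lambda(T)$ for all $T=(\phi,\gamma)\in P$ fixing $\rho$. Consider
$$\rho'=(u_1,1,u_2,1,u_3,1,\rho,1,\dots,1)\in\Sigma_g(G).$$
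Its stabiliser in $\Gamma$ is the stabiliser $\Delta_\rho$ of $\rho$ in $\Delta$. This group acts on $\ell_{\rho'}$ by the character $T\mapsto\gamma[\rho']=\gamma[\rho]$. The character has $p$-power order, since $\rho$ generates a $p$-group. It agrees with $\lambda$ on the $p$-elements of $\Delta_\rho$, because these lie in $P$. So it equals $\lambda$ on $\Delta_\rho$, contradicting \eqref{absent}.

\smallskip
\emph{Step 2: a polynomial with many zeros.} For $T=(\phi,\gamma)\in P$ let $S_T$ be the subgroup of $S$ fixed by $\phi$. The restriction of $\gamma$ to $S_T$ is a cocycle. By Lemma \ref{scalar}, the trace of $T$ on $W_h(S)$ is $\sum_{\rho\in\Sigma_h(S_T)}\gamma[\rho]$. Define
$$f(t)=\sum_{T\in P}\lambda(T)^{-1}\sum_d\frac{d^2}{|S_T|}\,t^{\log_p(d\,|S:S_T|)},$$
where $d$ runs over the degrees of the irreducible $\gamma$-projective representations of $S_T$. These degrees are powers of $p$, so $f$ is a polynomial. Its coefficients lie in the $p$-th cyclotomic field, which we embed in $\mathbb C$.

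By Lemma \ref{frob}, the multiplicity of $\lambda|_P$ in $W_h(S)$ is $|P|^{-1}|S|^{2h}f(p^{-2h})$. Step 1 therefore gives
$$f(p^{-2})=f(p^{-4})=\dots=f(p^{-2r})=0.$$

\emph{Step 3: the estimate.} Since $\sum_dd^2=|S_T|$, on the unit circle we have
$$|f(t)|\le|P|\le p|S|.$$
An element $T$ contributes to $f(0)$ only if $S_T=S$ and some $d$ equals $1$. The latter means that $\gamma|_S$ is a coboundary. By Proposition \ref{detect}, every such $T$ has $\lambda(T)=1$. So there is no cancellation in $f(0)$, and the identity element alone gives $f(0)\ge|S|^{-1}$.

By Jensen's formula, $|f(0)|$ is at most the maximum of $|f|$ on the unit circle, multiplied by the absolute values of the zeros inside the circle. Hence
$$|S|^{-1}\le p|S|\prod_{h=1}^rp^{-2h},\qquad\text{that is,}\qquad p^{r(r+1)}\le p|S|^2.$$
As $r(r+1)$ is even, $p^{r(r+1)/2}$ divides $|S|$.

If $G$ is a $p$-group, then so is $\Gamma$, and the elements $u_i$ are not needed. Steps 2 and 3 then apply with $P=\Gamma$, $S=G$ and $r=g$.
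\end{proof}

\begin{cor}\label{faithful}
If $g>\sqrt{2\log_2|G|}+3$, then $\Aut_{br}(\Z(G,\alpha))$ acts faithfully on $V_g(\Z(G,\alpha))$, for every $\alpha$.
\end{cor}
\begin{proof}
For such $g$ we have $(g-2)(g-3)/2>\log_2|G|$.
\end{proof}

\section{Examples}\label{exa}

In this section $p$ is any prime and $\zeta$ is a primitive $p$-th root of unity.

\subsection{Twisted Bogomolov multipliers}

For abelian $G$ the right side of \eqref{dav} is trivial. After twisting, even an elementary abelian group can have $B_g(G,\alpha)\ne1$, for any given $g$.

\begin{example}
Let $U=\bF_p^{2g+2}$, let $\Omega\in\Lambda^2U$ have full rank, and let $W\subset(\Lambda^2U)^*$ be the annihilator of $\Omega$. Choose bilinear forms $b_w$ on $U$, depending linearly on $w\in W$, with $b_w(u,u')-b_w(u',u)=w(u\wedge u')$. Put
$$G=U\oplus W,\qquad\alpha(a,x,y)=\zeta^{b_{a_W}(x_U,y_U)},$$
where subscripts denote components.

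For $\rho\in\Sigma_g(G)$ let $\Omega_\rho=\sum_i(x_i)_U\wedge(y_i)_U$. Then $\gamma_w[\rho]=\zeta^{-w(\Omega_\rho)}$ for $w\in W$. If $\rho$ is regular, $\Omega_\rho$ is thus a multiple of $\Omega$. Its rank is at most $2g$, so it is zero. Hence every class inflated from $H^2(U,k^*)\simeq(\Lambda^2U)^*$ lies in $\ker(ev_g)$. On the other hand, the restriction of any $\gamma_a$ to $U$ is trivial on $\Omega$. So a class which is non-trivial on $\Omega$ gives a non-trivial element of $B_g(G,\alpha)$.
\end{example}

\subsection{Class-preserving automorphisms and twists}

We show that in the twisted case being doubly class-preserving is neither necessary nor sufficient. We use the groups from \cite{Ne,Sz} considered in \cite{D1}. Let $M=\bF_p^n$, and let $f\in\mathrm{End}(M)$ act on $M\oplus M$ by $(m,m')\mapsto(m,m'+f(m))$. Put
$$G=\big(\fsl(M)\ltimes(M\oplus M)\big)\times\bF_p .$$
For $x\in G$ let $f(x)\in\fsl(M)$, $\mu(x)\in M$ and $\nu(x)\in\bF_p$ be its components in $\fsl(M)$, in the first copy of $M$, and in the last factor. All three maps are homomorphisms. Let $w$ be the element $1$ of the last factor.

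Let $\phi$ be the automorphism of $G$ induced by an endomorphism $f_0$ of trace $1$. It preserves $f$, $\mu$ and $\nu$, so $\phi^*\alpha=\alpha$ for both cocycles below.

\begin{example}
Take $n=2$ and $\alpha(a,x,y)=\zeta^{\nu(a)\mu_1(x)\mu_2(y)}$. If $\rho=(x,y)$ is regular, then $\gamma_w[\rho]=1$. So $\mu(x)$ and $\mu(y)$ lie on a line. Some $a\in\fsl(M)$ agrees with $f_0$ on this line. Then $\phi(\rho)=a\rho a^{-1}$ and $\gamma_a=1$. By Theorem \ref{main}, the pair $(\phi,1)$ gives a soft autoequivalence.

However, $\phi$ is not doubly class-preserving. For a basis $m_1,m_2$ of $M$ it moves the class of the commuting pair $(m_1,0),(m_2,0)$, because $f_0\notin\fsl(M)$.
\end{example}

\begin{example}
Take $n\ge3$. Now $f_0$ agrees with a traceless endomorphism on any two vectors, so $\phi$ is doubly class-preserving. Put
$$\alpha(a,x,y)=\zeta^{\nu(a)\sum_i\mu_i(x)f_{ii}(y)}.$$
For $m=(m^1,\dots,m^n)\in M$ let $\rho_m=(w,(m,0))\in\Sigma_1(G)$. Formula \eqref{gammaa} gives $\gamma_a[\rho_m]=\zeta^{-\sum_im^if_{ii}(a)}$ for all $a\in G$. It follows that $\rho_m$ is regular when $m$ is a standard basis vector $m_i$, and also when $m=\sum_im_i$.

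Suppose that $(\phi,\gamma)$ satisfies \eqref{cond}. Then $\gamma$ is a cocycle, so $m\mapsto\gamma[\rho_m]$ is a homomorphism. By \eqref{cond} it sends $m_i$ to $\zeta^{-(f_0)_{ii}}$, and it sends $\sum_im_i$ to $1$. This is impossible, since $f_0$ has trace $1$. Thus no soft autoequivalence lies over $\phi$, and the last map of Corollary \ref{seq} can be non-trivial.
\end{example}

\subsection{Extremal groups}

Theorem \ref{bound} is sharp up to a bounded shift of the genus, even without a twist.

\begin{thm}\label{sharp}
For every prime $p$ and every $g\ge1$ there is a group $G$ of order $p^{(g^2+7g+4)/2}$ such that $\Aut^g_{br}(\Z(G))$ has an element of order $p$.
\end{thm}
\begin{proof}
On the space $k^p$, with basis $v_n$ for $n\in\bF_p$, let $\mathsf x$ be the shift $v_n\mapsto v_{n+1}$. For odd $p$ let $\mathsf s\,v_n=\zeta^{n(n+1)/2}v_n$. For $p=2$ let $\mathsf s=\mathrm{diag}(\eta^{-1},\eta)$, where $\eta$ is a primitive eighth root of unity. In both cases $\mathsf t=[\mathsf s,\mathsf x]$ is diagonal, and
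$$[\mathsf t,\mathsf x]=\zeta,\qquad\mathsf t^p\in\langle\zeta\rangle,\qquad\mathsf s^p\in\langle\mathsf t\rangle.$$

Put $m=g+1$. We define operators on $\bigoplus_{j=1}^m(k^p)^{\ot j}$. A subscript on $\mathsf x,\mathsf s,\mathsf t$ indicates the tensor factor on which it acts. For $1\le i\le m$, let $e_i$ act on the $j$-th summand as
$$1\quad(j<i),\qquad\mathsf s_1\cdots\mathsf s_{i-1}\mathsf x_i\quad(j=i),\qquad\mathsf x_i\quad(j>i).$$
For $i\le j$, let $t_{ij}$ act on the $j$-th summand as $\mathsf t_i$, and let $z_j$ act on it as $\zeta$. Both act trivially on the other summands. Let $\tilde G$ be the group generated by all these operators. The $z_j$ are central, the $t_{ij}$ commute with each other, and a check on each summand gives
$$[e_j,e_i]=t_{ij}\ \ (i<j),\qquad[t_{ij},e_l]=z_j^{\delta_{il}},\qquad t_{ij}^p\in\langle z_j\rangle,\qquad e_j^p\in\langle t_{ij}\mid i<j\rangle.$$

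Let $Z=\langle z_1,\dots,z_m\rangle\simeq\bF_p^m$, and let $A$ be generated by $Z$ and the $t_{ij}$. The relations show that $A$ is abelian and normal, and that $V=\tilde G/A$ is elementary abelian. The $e_i$ form a basis of $V$, as one sees from the way they permute the coordinate lines of the last summand. The commutator identifies $A/Z$ with the space of triangular matrices in $\Hom(V,Z)$, the $t_{ij}$ being the matrix units. It also induces an \emph{injective} map $\Lambda^2V\to A/Z$. In particular $|\tilde G|=p^{2m+m(m+1)/2}$.

Let $A_0\subset A$ be the preimage of the matrices of trace zero. By the relations, $\tilde G/A_0$ is elementary abelian. So $G=\langle A_0,e_1,\dots,e_m\rangle$ is normal of index $p$ in $\tilde G$, and it has the required order. Let $\phi\in\Aut(G)$ be conjugation by $t_{11}$. Then $\phi^p=1$.

Suppose that $\phi$ is inner. Then some $b\in\tilde G\setminus G$ centralises $G$. Since $m\ge2$ and $\Lambda^2V\to A/Z$ is injective, $b\in A$. Its image in $\Hom(V,Z)$ is zero, so $b\in Z\subset G$. This is a contradiction, and so $\phi$ has order $p$ in $\Out(G)$.

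Now let $\rho\in\Sigma_g(G)$. By the same injectivity, $\sum_ix_i\wedge y_i=0$ in $\Lambda^2V$. Hence the map
$$V^*\to\bF_p^{2g},\qquad\theta\mapsto(\theta(x_1),\theta(y_1),\dots,\theta(x_g),\theta(y_g))$$
has isotropic image for the standard symplectic form. The image has dimension at most $g<m$, so some $\theta\ne0$ vanishes on all entries of $\rho$.

Let $j$ be the last index with $\theta(e_j)\neq0$, and scale $\theta$ so that $\theta(e_j)=1$. The element $b=\prod_{i\le j}t_{ij}^{\theta(e_i)}$ satisfies $[b,x]=z_j^{\theta(x)}$ for all $x\in\tilde G$. So it centralises $\rho$. It has trace $1$, so $a=t_{11}b^{-1}$ lies in $G$, and $\phi(\rho)=a\rho a^{-1}$. By Theorem \ref{main}, $(\phi,1)$ gives an element of order $p$ in $\Aut^g_{br}(\Z(G))$.
\end{proof}

We can now deduce \eqref{threshold}. The upper bound follows from Theorem \ref{bound}. For the lower bound, take the largest $g$ with $g^2+7g+4\le2n$. Then $(g+\frac92)^2>2n$. Multiply the group of Theorem \ref{sharp} by an abelian $p$-group to reach the order $p^n$, and extend $\phi$ by the identity. The extension is still non-inner, and it still fixes all conjugacy classes of tuples of genus $g$.

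\section{Applications}\label{app}

\subsection{Group-theoretical modular categories}

Let $\C$ be a group-theoretical modular category. Then $\C\boxtimes\overline\C\simeq\Z(G,\alpha)$ for some $\alpha$ and some $G$ of order $\dim\C$. The map $F\mapsto F\boxtimes\mathrm{Id}$ embeds $\Aut^g_{br}(\C)$ in $\Aut^g_{br}(\C\boxtimes\overline\C)$. Corollary \ref{faithful} therefore gives the following.

\begin{cor}
A braided autoequivalence of a group-theoretical modular category $\C$ is determined, up to isomorphism, by its action in any genus $g>\sqrt{2\log_2\dim\C}+3$.
\end{cor}

By Theorem \ref{sharp} the order of growth cannot be lowered. We do not know whether a bound of this order holds for all modular categories. We also leave open the exact value of $g(p,n)$ within the interval \eqref{threshold}.

\subsection{Holomorphic orbifolds}

To a braided autoequivalence $F$ of a modular category $\C$, Davydov attaches a Lagrangian algebra $Z(F)\in\C\boxtimes\overline\C$. This construction identifies $\Aut^1_{br}(\C)$ with the set of isomorphism classes of Lagrangian algebras having the charge conjugation modular invariant \cite[section 4.1]{D1}. Theorem \ref{main} with $g=1$ thus classifies these algebras for every orbifold whose module category is a twisted centre $\Z(G,\alpha)$. The anomaly $\alpha$ is no longer required to vanish.

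The remaining results have a physical reading, which plays no role in the proofs. In the usual three-dimensional picture, the genus $g$ partition function of the theory $Z(F)$ pairs chiral with anti-chiral conformal blocks through the action of $F$ on $V_g(\C)$. Theorem \ref{sharp} gives non-trivial theories, with $\log_2|G|=g^2/2+O(g)$, for which this pairing is that of the Cardy theory in all genera up to $g$. Theorem \ref{bound} shows that no choice of group or anomaly can lower the leading term $g^2/2$.

\end{document}
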